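\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\title{\Large\bf Dimension-free weak-type $(1,1)$ variation and jump inequalities for truncated Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

\noindent\textbf{Abstract}. We prove weak-type $(1,1)$ bounds, with constants independent of $d$, for the $\varrho$-variation ($\varrho>2$) and for the jump function of the hard truncations of the Riesz transforms on $\R^d$. Each coordinate may use its own sequence of radii. This strengthens a recent maximal inequality of Mao. For the difference between the hard truncations and the conjugate Poisson integrals we obtain the same bound at the exponent $\varrho=2$. The proof rests on a weighted energy estimate for the Darboux equation, which resolves the radius to relative precision $1/d$, and on a dyadic decomposition at finer precision.

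\section{Introduction}

For $d\ge1$ put $\alpha=(d+1)/2$ and $c_d=\Gamma(\alpha)\pi^{-\alpha}$. Let $\nu$ be a finite complex Borel measure on $\R^d$ with total variation $\|\nu\|$. Its truncated Riesz transforms are
\[
 R_{i,t}\nu(x)=\int_{|x-y|>t}K_i(x-y)\,d\nu(y),\qquad K(z)=c_d\frac{z}{|z|^{d+1}},\qquad 1\le i\le d,\quad t>0 .
\]
For a function $\phi$ of one real variable, let
\[
 V_\varrho(\phi)=\sup_{n,\ t_0<\dots<t_n}\Big(\sum_{k=1}^n|\phi(t_k)-\phi(t_{k-1})|^\varrho\Big)^{1/\varrho}.
\]
Let $N_\eta(\phi)$ be the supremum of all $n$ for which there are $s_1<t_1\le s_2<\dots\le s_n<t_n$ with $|\phi(t_k)-\phi(s_k)|>\eta$ for every $k$. Given $\boldsymbol\eta\in(0,\infty)^d$, the coordinatewise variation and jump operators are
\[
 \mathcal V_\varrho\nu=\Big(\sum_{i=1}^dV_\varrho(t\mapsto R_{i,t}\nu)^2\Big)^{1/2},\qquad
 \mathcal J_{\boldsymbol\eta}\nu=\Big(\sum_{i=1}^d\eta_i^2N_{\eta_i}(t\mapsto R_{i,t}\nu)\Big)^{1/2}.
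\]
The truncations are right continuous in $t$, so rational radii suffice in both definitions. They tend to zero as $t\to\infty$, and therefore
\begin{equation}\label{dom}
 \mathcal B_d\nu:=\Big(\sum_{i=1}^d\sup_{t>0}|R_{i,t}\nu|^2\Big)^{1/2}\le\mathcal V_\varrho\nu .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $d\ge1$, $2<\varrho<\infty$, $\boldsymbol\eta\in(0,\infty)^d$ and all finite complex Borel measures $\nu$ on $\R^d$,
\[
 \|\mathcal V_\varrho\nu\|_{1,\infty}\le C\sqrt{\frac{\varrho}{\varrho-2}}\,\|\nu\|,
 \qquad
 \|\mathcal J_{\boldsymbol\eta}\nu\|_{1,\infty}\le C\|\nu\| .
\]
\end{theorem}

By \eqref{dom}, the first inequality for any one value of $\varrho$ contains the dimension-free bound for $\mathcal B_d$ in \cite[Theorem~1.1]{Mao}. By Minkowski's inequality it also controls the $\varrho$-variation of the vector $(R_{i,t}\nu)_i$ in the Euclidean norm.

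The restriction $\varrho>2$ enters only through an $L^2$ inequality for the Poisson semigroup. It disappears after subtraction of the conjugate Poisson integral, whose kernel is $C_s(z)=c_dz(|z|^2+s^2)^{-\alpha}$.

\begin{theorem}\label{comp}
There is an absolute constant $C$ such that, for all $d\ge1$ and all finite complex Borel measures $\nu$ on $\R^d$,
\[
 \Big\|\Big(\sum_{i=1}^dV_2\big(t\mapsto R_{i,t}\nu-C_{t/\sqrt\alpha,\,i}*\nu\big)^2\Big)^{1/2}\Big\|_{1,\infty}\le C\|\nu\| .
\]
\end{theorem}

Corollaries~\ref{cpoi} and~\ref{crad} treat conjugate Poisson integrals and rough radial cutoffs.

\subsection{Previous results and the variational endpoint}

Stein \cite[Problem~(b)]{St86} asked whether the weak-type $(1,1)$ constants of the Riesz transforms are bounded in $d$. Janakiraman \cite{Jan} obtained the order $\log d$. Ouyang, Spector and Stockdale \cite{OSS} answered the question, for the whole vector of principal values, by means of a fractional obstacle problem. For truncations, dimension-free $L^p$ estimates with $1<p<\infty$ are due to Gillespie and Torrea \cite{GT} for the variation, and to Kucharski, Wr\'obel and Zienkiewicz \cite{KW,KWZ} for $\mathcal B_d$.

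In a fixed dimension, weak-type $(1,1)$ variation estimates go back to Campbell, Jones, Reinhold and Wierdl \cite{CJRW1,CJRW2}. Jump inequalities were developed by Jones, Seeger and Wright \cite{JSW}, and Bhojak and Shrivastava \cite{BS} recently obtained both endpoint estimates for rough kernels. The constants in these results depend on $d$.

The closest earlier result is Mao's dimension-free weak-type bound for $\mathcal B_d$ \cite{Mao}. There the hard cutoff is recovered by estimating how far the modulus of a truncation can exceed the moduli of two neighbouring smoothed truncations. That comparison is adapted to the supremum and does not control increments. To our knowledge, neither inequality of Theorem~\ref{main} was known with a dimension-free constant, even for a single coordinate. We do not use Mao's theorem, but we borrow two ideas from its proof. One is to sum Mellin frequency bands on a set where positive averages are bounded, a method which originates with Spector and Stockdale \cite{SS}. The other is the treatment of the obstacle potential in Proposition~\ref{obst}.

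We also need a weak-type bound for positive radial averages at each resolution, which is Proposition~\ref{maxq}. At the finest resolution it yields the constant $O(\log^2d)$ for the centered maximal function over balls. The better bound $O(\log\log d)$ is due to Wang, Yu, Zhang, Zhang and Zhao \cite[Theorem~C]{WYZZZ}, and we claim nothing new about that operator.

\subsection{Notation and outline of the proofs}

The symbols $\lesssim$ and $\asymp$ involve absolute constants only. We write $\|g\|_{1,\infty}=\sup_{\lambda>0}\lambda|\{|g|>\lambda\}|$ and $L_d=\log(d+2)$. Let $\sigma$ be normalized measure on $S^{d-1}$ and $\gamma_d=c_d|S^{d-1}|\asymp\sqrt d$. The vector Riesz transform $\mathbf R$ has multiplier $-i\xi/|\xi|$. With $P_s=e^{-s(-\Delta)^{1/2}}$ we have $P_s\mathbf Rg=C_s*g$. For $P_*g=\sup_sP_s|g|$ we use the classical bound \cite[pp.~48--49]{St70}
\begin{equation}\label{pmax}
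 \|P_*g\|_{1,\infty}\lesssim\|g\|_1 .
\end{equation}

Until the last step of the proof, $0\le f\in C_c^\infty(\R^d)$, $M=\|f\|_1$ and $\Lambda>0$ are fixed. We work in the variable $u=\log t$. A hat denotes the Fourier transform in $u$ with phase $e^{-iu\omega}$, and $\nabla,\dv,\Delta$ act in $x$. Put
\[
 S(u,x)=\int f(x-e^u\theta)\,d\sigma(\theta),\qquad D(u,x)=\gamma_d\int\theta f(x-e^u\theta)\,d\sigma(\theta).
\]
For fixed $x$, the function $D$ is $O(e^u)$ and vanishes for large $u$. With $\eps=\frac12d^{-3/2}$, the three profiles to be compared are
\begin{equation}\label{prof}
 \begin{gathered}
 A(u)=(R_{i,e^u}f)_i=\int_u^\infty D(v)\,dv,\\
 A^\eps(u)=\frac1\eps\int_0^\eps A(u+v)\,dv,\qquad
 A^P(u)=C_{e^u/\sqrt\alpha}*f .
 \end{gathered}
\end{equation}
For a vector-valued function $\phi$ of $u$ we set
\[
 W(\phi)=\Big(\sum_iV_2(\phi_i)^2\Big)^{1/2}.
\]
This is a translation invariant seminorm. It satisfies Minkowski's integral inequality and is lower semicontinuous under pointwise convergence.

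Section~\ref{s2} contains the energy estimate. Its spatial part controls $W(A^\eps-A^P)$ in Section~\ref{s3}. Its radial part shows that thin shells rarely carry much mass, and this controls $W(A-A^\eps)$ in Section~\ref{s4}. In Section~\ref{s5} we reduce $A^P$ to the Poisson integral of an $L^2$ function and finish the proofs.

\section{Weighted energy of averaged spherical means}\label{s2}

In this section $d\ge d_0:=2^{11}$. For $w>0$ let
\[
 \psi_w(v)=\frac1{2w}e^{-|v|/w},\qquad q^w(u,x)=\int\psi_w(v)S(u-v,x)\,dv,\qquad q^w_*=\sup_uq^w .
\]
The kernel $\psi_w$ is a fundamental solution of $1-w^2\partial_v^2$, and $|\psi_w'|=\psi_w/w$. Since $S\ge0$, the function $q=q^w$ satisfies
\begin{equation}\label{qprop}
 S=q-w^2q_{uu},\qquad |q_u|\le q/w .
\end{equation}

\subsection{The energy estimate}

\begin{proposition}\label{energy}
Let $8/d\le w\le2^{-8}$, $q=q^w$ and $\lambda>0$. Then
\begin{equation}\label{en}
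 \int_{\{q_*\le\lambda\}}\int_\R e^{2u}|\nabla q|^2\,du\,dx\lesssim d\lambda M,\qquad
 \int_{\{q_*\le\lambda\}}\int_\R|q_u|^2\,du\,dx\lesssim\frac{\lambda M}{w}.
\end{equation}
\end{proposition}

\begin{proof}
We first find an equation for $q$. The Darboux equation for spherical means reads
\[
 S_{uu}+(d-2)S_u=e^{2u}\Delta S .
\]
Convolution in $u$ with $\psi_w$ turns its right side into $e^{2u}\Delta(\psi^-*S)$, where $\psi^-(v)=e^{-2v}\psi_w(v)$. Since $(1-w^2(\partial_v+2)^2)\psi^-=\delta_0$, \eqref{qprop} gives
\[
 \psi^-*S=\psi^-*(1-w^2\partial_u^2)q=q+4w^2\big((\partial_v+1)\psi^-\big)*q .
\]
Put $Y=e^u\nabla q$ and $\kappa(v)=-4w(w+\sgn v)e^{-v}\psi_w(v)$. We obtain
\begin{equation}\label{qeq}
 q_{uu}+(d-2)q_u=e^u\dv Z,\qquad Z=Y+\kappa*Y .
\end{equation}

The following qualitative bounds, with constants depending on $d$ and $f$, justify the integrations by parts below. The radial profile $m(s)$ of the Fourier transform of $\sigma$ is $O(\min\{1,s^{-4}\})$, and $(s\partial_s)^km=O(\min\{s^2,s^{-4}\})$ for $k=1,2$. Averaging in $\log s$ against $\psi_w$ preserves these bounds. Hence, in every Sobolev space $H^l(\R^d)$, the norm of $q(u)$ is $O(\min\{1,e^{-4u}\})$, while those of $q_u$ and $q_{uu}$ are $O(\min\{e^{2u},e^{-4u}\})$. The norms of $Y,Y_u,Z,Z_u$ are then $O(e^{-|u|})$. Also $q(u)\to f$ in $L^2$ as $u\to-\infty$.

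Define $\Phi$ on $[0,\infty)$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(t)=(1+t/\lambda)^{-3/2}$. Then $0\le\Phi'(t)\le\min\{t,2\lambda\}$. Let $a=\Phi''(q)$, and let $\langle\cdot,\cdot\rangle_a$ and $\|\cdot\|_a$ refer to $L^2(a\,du\,dx)$. By \eqref{qprop},
\begin{equation}\label{slow}
 |a_u|\le\frac{3}{2w}\,a .
\end{equation}
Thus translation by $v$ in the variable $u$ has norm at most $e^{3|v|/(4w)}$ on this space. Now $\int e^{3|v|/(4w)}|\kappa(v)|\,dv\le36w$, and $\kappa'=-(1+w^{-1}\sgn v)\kappa-4\delta_0$. Minkowski's inequality yields
\begin{equation}\label{kap}
 \|\kappa*Y\|_a\le36w\|Y\|_a,\qquad\|\kappa'*Y\|_a\le45\|Y\|_a .
\end{equation}

Multiply \eqref{qeq} by $\Phi'(q)$ and integrate in $(u,x)$. The result is
\[
 \langle Y,Z\rangle_a=\|q_u\|_a^2+(d-2)\int\Phi(f)\,dx ,
\]
and so, by \eqref{kap},
\begin{equation}\label{e1}
 \tfrac12\|Y\|_a^2\le\|q_u\|_a^2+2d\lambda M .
\end{equation}
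Next multiply \eqref{qeq} by $aq_u=\partial_u\Phi'(q)$. On the right we integrate by parts first in $u$ and then in $x$, which gives
\[
 (d-2)\|q_u\|_a^2-\frac12\iint a_uq_u^2=\langle Y,Z_u+Z\rangle_a
 =-\frac12\iint a_u|Y|^2+\langle Y,Y+\kappa*Y+\kappa'*Y\rangle_a .
\]
By \eqref{slow}, the left side is at least $(d-2-\frac3{4w})\|q_u\|_a^2\ge\frac d2\|q_u\|_a^2$. By \eqref{slow} and \eqref{kap}, the right side is at most $(\frac3{4w}+47)\|Y\|_a^2\le w^{-1}\|Y\|_a^2$. Hence
\begin{equation}\label{e2}
 \|q_u\|_a^2\le\frac2{wd}\|Y\|_a^2\le\frac14\|Y\|_a^2 .
\end{equation}
We may therefore absorb the term $\|q_u\|_a^2$ in \eqref{e1}. This gives $\|Y\|_a^2\le8d\lambda M$, and then $\|q_u\|_a^2\le16\lambda M/w$ by \eqref{e2}. Finally, $a\ge2^{-3/2}$ wherever $q\le\lambda$.
\end{proof}

\subsection{The exceptional set}

Let $w_k=2^{-8-k}$, and let $k_d\ge0$ be the largest index with $w_{k_d}\ge8/d$. Thus $2^{k_d}\asymp d$.

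\begin{proposition}\label{maxq}
For $0\le k\le k_d$ we have $\|q_*^{w_k}\|_{1,\infty}\lesssim(1+k)^2M$.
\end{proposition}

\begin{proof}
For $s=e^u/\sqrt\alpha$, polar coordinates give
\[
 P_sf=\gamma_d\int_\R se^{-v}(1+s^2e^{-2v})^{-\alpha}S(v)\,dv\gtrsim\int_u^{u+1}S(v)\,dv .
\]
Hence $q_*^{w_0}\lesssim P_*f$, and the case $k=0$ follows from \eqref{pmax}.

Since $\widehat\psi_w=(1+w^2\omega^2)^{-1}$, we have $q^w-q^{2w}=\frac34(q^w-\psi_{2w}*q^w)$. Put $G_l=\sup_u|q^{w_l}-q^{w_{l-1}}|$ for $1\le l\le k_d$. Cauchy--Schwarz in $u$ shows that $G_l^2\lesssim w_l\int|q_u^{w_l}|^2\,du$. By \eqref{en}, for every $\lambda>0$,
\begin{equation}\label{Gl}
 \int_{\{q_*^{w_l}\le2\lambda\}}G_l^2\,dx\lesssim\lambda M .
\end{equation}
Suppose that $q_*^{w_0}(x)\le\lambda/2$ and $q_*^{w_k}(x)>\lambda$. Let $n$ be the first index with $q_*^{w_n}(x)>\lambda$. As $\psi_{w/2}\le2\psi_w$, we have $q_*^{w_l}(x)\le2\lambda$ for all $l\le n$. Consequently
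\[
 \sum_{l=1}^k\one_{\{q_*^{w_l}\le2\lambda\}}(x)\,G_l(x)>\lambda/2 .
\]
By \eqref{Gl} and Chebyshev's inequality, such points form a set of measure $\lesssim k^2M/\lambda$.
\end{proof}

Summing these bounds over $k$, we see that
\begin{equation}\label{Eset}
 E:=\bigcap_{k=0}^{k_d}\big\{q_*^{w_k}\le(1+k)^4\Lambda\big\}\qquad\text{satisfies}\qquad|\R^d\setminus E|\lesssim M/\Lambda .
\end{equation}

\section{Frequency estimates for the quadratic variation}\label{s3}

\subsection{Elementary bounds}

The next lemma collects standard devices of the subject; compare \cite{CJRW2,JSW}.

\begin{lemma}\label{elem}
\textup{(i)} If $\phi\in H^1(\R;\R^d)$, then $W(\phi)^2\le4\|\phi\|_2\|\phi'\|_2$.

\textup{(ii)} If at each point at most $l$ of the functions $\phi_n$ are nonzero, then $W(\sum_n\phi_n)^2\le2l\sum_nW(\phi_n)^2$.

\textup{(iii)} Let $\phi(u)=\int F(y)\beta_y(u)\,d\tau(y)$, where $\tau$ is a positive measure and $F\in L^1(\tau;\R^d)$. Suppose that each scalar function $\beta_y$ has total variation at most $2$ and vanishes outside $[c(y)-\delta,c(y)+\delta]$. Then $W(\phi)\le2\int|F|\,d\tau$, and
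\[
 W(\phi)^2\le\frac{24}\delta\int_\R\mathfrak m(u)^2\,du,\qquad\mathfrak m(u)=\int_{\{|c(y)-u|\le\delta\}}|F|\,d\tau .
\]
\end{lemma}

\begin{proof}
For real $s,t$ we have $(s-t)^2\le2\big|s|s|-t|t|\big|$. Thus $V_2(\phi_i)^2\le4\int|\phi_i||\phi_i'|$, and (i) follows by Cauchy--Schwarz. For (ii), note that at most $2l$ terms contribute to any one increment of $\sum_n\phi_n$.

The first bound in (iii) is Minkowski's inequality. For the second, let $\phi_n$ be the part of the integral where $c(y)\in[n\delta,(n+1)\delta)$. At each point at most three of the $\phi_n$ are nonzero. Moreover $W(\phi_n)\le2\mathfrak m(u)$ for every $u\in[n\delta,(n+1)\delta)$. Now apply (ii).
\end{proof}

\subsection{Smoothed truncations}

For every $d\ge1$ we have
\[
 A^P(u)=\int\Theta(v)D(u+v)\,dv,\qquad\Theta(v)=(1+e^{-2v}/\alpha)^{-\alpha}.
\]
Since $1-y\le(1+y/\alpha)^{-\alpha}\le(1+y)^{-1}$ for $y\ge0$, it follows that $|\Theta(v)-\one_{\{v>0\}}|\le e^{-2|v|}$. The probability density $\Theta'$ increases for $v<0$, decreases for $v>0$, and is at most $2$. Define
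\[
 m_1(\omega)=\frac1\eps\int_0^\eps e^{iv\omega}\,dv,\qquad m_2(\omega)=\int\Theta'(v)e^{iv\omega}\,dv .
\]
Then $|m_j(\omega)-1|\lesssim|\omega|$ and $|m_j(\omega)|\lesssim\min\{1,(\eps|\omega|)^{-1}\}$ for $j=1,2$. For fixed $x$, the differences $A-A^\eps$ and $A-A^P$ are continuous and integrable in $u$, with
\begin{equation}\label{mult}
 \widehat{A-A^\eps}=\frac{m_1-1}{i\omega}\widehat D,\qquad\widehat{A-A^P}=\frac{m_2-1}{i\omega}\widehat D .
\end{equation}

\begin{proposition}\label{mid}
For $d\ge d_0$ we have $\|\one_EW(A^\eps-A^P)\|_2\lesssim\sqrt{\Lambda M}$.
\end{proposition}

\begin{proof}
Apply the divergence theorem to $\int_{|z|<r}\nabla f(x-z)\,dz$ and differentiate in $r$. This gives
\[
 \gamma_de^u\nabla S=-(\partial_u+d-1)D .
\]
The field $Y^w=e^u\nabla q^w$ is the convolution in $u$ of $e^u\nabla S$ with $e^v\psi_w(v)$. The latter kernel has Fourier transform $(1-w^2(1-i\omega)^2)^{-1}$. Therefore
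\begin{equation}\label{DY}
 |\widehat D(\omega,x)|\le\frac{2\gamma_d(1+w^2\omega^2)}{|d-1+i\omega|}\,|\widehat{Y^w}(\omega,x)| .
\end{equation}
Given $k\ge0$, take $w=w_{\min\{k,k_d\}}$. For $|\omega|\le2^k$ the factor in \eqref{DY} is $\lesssim d^{-1/2}(1+2^k/d)$. On $E$ we have $q^w_*\le(1+k)^4\Lambda$. Plancherel's theorem and the first inequality in \eqref{en} now imply
\begin{equation}\label{band}
 \int_E\int_{|\omega|\le2^k}|\widehat D|^2\,d\omega\,dx\lesssim(1+k)^4(1+2^k/d)^2\Lambda M .
\end{equation}

Write $A^\eps-A^P=\sum_{k\ge0}\phi_k$, where $\phi_0$ carries the frequencies $|\omega|\le1$ and $\phi_k$ carries $2^{k-1}<|\omega|\le2^k$. By \eqref{mult},
\[
 |\widehat\phi_k|\lesssim2^{-k}\min\{1,(\eps2^k)^{-1}\}|\widehat D| .
\]
In particular the series converges uniformly in $u$ for each $x$. Lemma~\ref{elem}(i) gives $W(\phi_k)\lesssim2^{k/2}\|\phi_k\|_{L^2(du)}$. By \eqref{band}, the norm to be estimated is thus at most $C\sqrt{\Lambda M}$ times
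\[
 \sum_{k\ge0}2^{-k/2}(1+k)^2(1+2^k/d)\min\{1,(\eps2^k)^{-1}\}\lesssim1+\frac{L_d^2}{d\sqrt\eps}\lesssim1 .\qedhere
\]
\end{proof}

\section{Dyadic decomposition and the hard cutoff}\label{s4}

In this section $d\ge1$ is arbitrary. With $\beta(v)=(1-v)\one_{(0,1)}(v)$, define for $g\in L^2$
\[
 \mathcal Eg(u,x)=\int K(x-y)\,\beta\Big(\frac{\log|x-y|-u}\eps\Big)g(y)\,dy .
\]
Then $\mathcal Ef=A-A^\eps$. For fixed $(u,x)$ this is a bounded linear map of $g\in L^2$. Put $B_k=[k\log2,(k+1)\log2)$ and $\mathcal E_kg=\one_{B_k}(u)\,\mathcal Eg$. Let $\E_j$ denote averaging over the dyadic cubes of side $2^j$, and let $n_0\lesssim L_d$ be the least integer with $2^{n_0}\ge2d^{5/2}$.

\subsection{Estimates on one block of radii}

Part (b) below is a quantitative form of the boundary cube argument of \cite{CJRW2}.

\begin{lemma}\label{block}
Let $g,b\in L^2(\R^d)$ be real.

\textup{(a)} If $\E_{j-1}g=g$, then $\|W(\mathcal E_kg)\|_2^2\lesssim\eps d\min\{1,\sqrt d\,2^{k-j}\}\|g\|_2^2$ for every $k$.

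\textup{(b)} If $\E_jb=0$ and $k\ge j+n_0$, then $\|W(\mathcal E_kb)\|_2^2\lesssim d^{3/2}2^{j-k}\big\|\E_j|b|\big\|_2^2$.
\end{lemma}

\begin{proof}
(a) Define $D_g$ as $D$, with $g$ in place of $f$. Since $\eps<\log2$,
\[
 \mathcal E_kg(u)=\int_{B_k\cup B_{k+1}}D_g(v)\,\one_{B_k}(u)\beta\big((v-u)/\eps\big)\,dv .
\]
Lemma~\ref{elem}(iii) with $\delta=\eps$ and Young's inequality give $W(\mathcal E_kg)^2\lesssim\eps\int_{B_k\cup B_{k+1}}|D_g|^2\,dv$. As $\int\theta\,d\sigma=0$, we also have
\[
 \|D_g(v)\|_2\le\gamma_d\sup_{|z|=e^v}\|g(\cdot-z)-g\|_2 .
\]
Translation by $z$ moves a proportion at most $2^{1-j}\sum_i|z_i|$ of a cube of side $2^{j-1}$ out of that cube. Hence $\|g(\cdot-z)-g\|_2^2\le4\min\{1,2^{1-j}\sqrt d\,|z|\}\|g\|_2^2$, and (a) follows.

(b) Put $\bar b=\E_j|b|$ and $\delta=\sqrt d\,2^{j-k+1}\le d^{-2}$. Fix $x$, and let $\mathcal Q$ consist of the dyadic cubes of side $2^j$ that meet $\{y:2^k\le|x-y|\le2^{k+2}\}$. These cubes lie in the annulus $\mathcal A=\{y:2^{k-1}\le|x-y|\le2^{k+3}\}$, and on each of them $\log|x-y|$ varies by at most $\delta$. The derivative of $K$ at $z$ has operator norm $d|K(z)|/|z|$, and $d\delta\le1$. So, if $z_Q$ is the center of $Q\in\mathcal Q$ and $y\in Q$,
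\begin{equation}\label{freeze}
 |K(x-y)|\asymp|K(x-z_Q)|,\qquad|K(x-y)-K(x-z_Q)|\lesssim d\delta\,|K(x-z_Q)| .
\end{equation}

Let
\[
 G(u)=\sum_{Q\in\mathcal Q}\int_Q\one_{\{|x-y|>e^u\}}K(x-y)b(y)\,dy .
\]
On $B_k$ we have $\mathcal Eb(u)=G(u)-\eps^{-1}\int_0^\eps G(u+v)\,dv$. If $\phi$ vanishes at some point and $B$ is an interval, then $V_2(\one_B\phi)^2\le V_2(\phi)^2+2\sup|\phi|^2\le3V_2(\phi)^2$. Thus $W(\mathcal E_kb)\lesssim W(G)$.

Write $G=G_1+G_2$, where $G_1$ is obtained by replacing $K(x-y)$ with $K(x-z_Q)$ on each $Q$. By \eqref{freeze} and Minkowski's inequality,
\[
 W(G_2)\lesssim d\delta\int_{\mathcal A}|K(x-y)|\bar b(y)\,dy .
\]
The $L^2(dx)$ norm of the right side is $\lesssim d\delta\gamma_d\|\bar b\|_2$.

Since $b$ has integral zero on $Q$, the function $u\mapsto\int_Q\one_{\{|x-y|>e^u\}}b(y)\,dy$ vanishes unless $|u-\log|x-z_Q||\le\delta$. Its total variation is at most $\int_Q\bar b$. We may therefore apply Lemma~\ref{elem}(iii) to $G_1$, with counting measure on $\mathcal Q$ and $F(Q)=K(x-z_Q)\int_Q\bar b$. The resulting function $\mathfrak m$ vanishes unless $|u-k\log2|\le4$, and by \eqref{freeze},
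\[
 \mathfrak m(u,x)\lesssim\int_{|\log|x-y|-u|\le2\delta}|K(x-y)|\bar b(y)\,dy .
\]
Young's inequality gives $\|\mathfrak m(u,\cdot)\|_2\lesssim\gamma_d\delta\|\bar b\|_2$. Altogether
\[
 \|W(\mathcal E_kb)\|_2^2\lesssim(d\delta+d^3\delta^2)\|\bar b\|_2^2\lesssim d\delta\|\bar b\|_2^2 .\qedhere
\]
\end{proof}

\subsection{The remainder}

We use a decomposition of Gundy type \cite{Gun}. The mass of each stopping cube is averaged over its parent, as in \cite{LMP}, and this avoids the usual factor $2^d$.

\begin{proposition}\label{fine}
For every $d\ge1$ we have $|\{W(A-A^\eps)>3\Lambda\}|\lesssim M/\Lambda$.
\end{proposition}

\begin{proof}
Consider the maximal dyadic cubes on which the average of $f$ exceeds $\Lambda$. Let $\Omega_0$ be their union, and let $\Omega$ be the union of their concentric dilates by the factor $1+1/d$. Then $|\Omega|\le eM/\Lambda$, and $f\le\Lambda$ almost everywhere outside $\Omega_0$. Let $f_j$ be the restriction of $f$ to the maximal cubes of side $2^{j-1}$, and put $h_j=\E_jf_j$. By maximality, $\E_jf\le\Lambda$ wherever $h_j>0$. Hence
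\[
 \sum_j\|h_j\|_2^2\le\Big\|\sum_jh_j\Big\|_2^2\le2\sum_j\int h_j\,\E_j\Big(\sum_{l\le j}f_l\Big)\le2\Lambda M .
\]
Define
\[
 h=f\one_{\R^d\setminus\Omega_0}+\sum_jh_j,\qquad g_j=\E_{j-1}h-\E_jh-h_j,\qquad b_j=f_j+g_j .
\]
Then $f=\sum_jb_j$, and both $\sum_jf_j$ and $\sum_jg_j$ converge unconditionally in $L^2$. Moreover $\E_{j-1}g_j=g_j$, $\E_jb_j=0$ and $\E_j|b_j|\le h_j+\E_j|g_j|$. Since $\|h\|_2^2\lesssim\Lambda M$, orthogonality of martingale differences gives
\begin{equation}\label{gundy}
 \sum_j\Big(\|g_j\|_2^2+\big\|\E_j|b_j|\big\|_2^2\Big)\lesssim\Lambda M .
\end{equation}

At every point $(u,x)$ we have $\mathcal Ef=T_1+T_2+T_3$, where
\[
 T_1=\sum_{n\ge n_0}\sum_j\mathcal E_{j+n}b_j,\qquad T_2=\sum_{n<n_0}\sum_j\mathcal E_{j+n}g_j,\qquad
 T_3=\sum_j\one_{\{u<(j+n_0)\log2\}}\mathcal Ef_j .
\]
For fixed $n$, the terms of each inner sum have disjoint supports in $u$. By Lemma~\ref{elem}(ii), Lemma~\ref{block} and \eqref{gundy},
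\begin{align*}
 \|W(T_1)\|_2&\lesssim\sum_{n\ge n_0}(d^{3/2}2^{-n})^{1/2}\sqrt{\Lambda M}\lesssim\sqrt{\Lambda M},\\
 \|W(T_2)\|_2&\lesssim\sum_{n<n_0}\big(\eps d\min\{1,\sqrt d\,2^n\}\big)^{1/2}\sqrt{\Lambda M}\lesssim d^{-1/4}L_d\sqrt{\Lambda M}\lesssim\sqrt{\Lambda M}.
\end{align*}
It remains to show that $|\{x\notin\Omega:W(T_3)>\Lambda\}|\lesssim M/\Lambda$.

Let $x\notin\Omega$. If $f_j(y)>0$, then $|x-y|\ge2^j/(4d)$, and $y$ contributes to $T_3$ only when $|x-y|\le2^{j+n_0+1}$. Thus Lemma~\ref{elem}(iii) applies to $T_3$ with $\delta=\eps$, $c(y)=\log|x-y|$, $F(y)=K(x-y)$ and the measure
\[
 d\tau_x(y)=\sum_jf_j(y)\,\one_{\{2^j/(4d)\le|x-y|\le2^{j+n_0+1}\}}\,dy\le f(y)\,dy .
\]
Integrating first in $x$, we find
\begin{equation}\label{mass}
 \iint|K(x-y)|\,d\tau_x(y)\,dx\lesssim\gamma_dL_dM,\qquad\iint\mathfrak m(u,x)\,du\,dx\lesssim\eps\gamma_dL_dM .
\end{equation}
If $d<d_0$, the first inequality shows that $\int_{\R^d\setminus\Omega}W(T_3)\lesssim M$, which suffices.

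Suppose that $d\ge d_0$. Put $w=w_{k_d}\asymp1/d$, $q=q^w$ and $\lambda=(1+k_d)^4\Lambda$. For $x\in E$ we have $q\le\lambda$. By polar coordinates and the identity in \eqref{qprop},
\[
 \mathfrak m(u)\le\gamma_d\int_{u-\eps}^{u+\eps}S(v)\,dv\le2\gamma_d\eps\lambda+\gamma_dw^2\big(|q_u(u+\eps)|+|q_u(u-\eps)|\big).
\]
If $0\le\mathfrak m\le s+t$ with $s,t\ge0$, then $\mathfrak m^2\le2s\mathfrak m+t^2$. Combining this with \eqref{mass} and the second inequality in \eqref{en}, we obtain
\begin{align*}
 \int_{E\setminus\Omega}W(T_3)^2\,dx
 &\lesssim\gamma_d\lambda\iint\mathfrak m\,du\,dx+\frac{\gamma_d^2w^4}\eps\int_E\int_\R|q_u|^2\,du\,dx\\
 &\lesssim\Big(\eps dL_d+\frac1{\eps d^2}\Big)\lambda M\lesssim d^{-1/2}L_d^5\,\Lambda M\lesssim\Lambda M .
\end{align*}
Chebyshev's inequality and \eqref{Eset} finish the proof.
\end{proof}

\section{Conjugate Poisson integrals and completion of the proofs}\label{s5}

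\subsection{Reduction to square integrable data}

We use the following case of \cite[Theorem~1.2]{OSS}. For nonnegative $f\in L^1\cap L^2$ and $\Lambda>0$, there are nonnegative functions $\mu$ and $U\in H^1\cap L^1$ such that
\begin{equation}\label{oss}
 f=\mu+(-\Delta)^{1/2}U,\qquad\mu\le\Lambda,\qquad\|\mu\|_1=M,\qquad|\{U>0\}|\le M/\Lambda .
\end{equation}
The two energy bounds in the next proof are those of \cite[Section~4.2]{Mao}, where they are used for the supremum. We include their derivation.

\begin{proposition}\label{obst}
With $s=e^u/\sqrt\alpha$, we have $|\{W(A^P-P_s\mathbf R\mu)>\Lambda\}|\lesssim M/\Lambda$.
\end{proposition}

\begin{proof}
By \eqref{oss}, $A^P-P_s\mathbf R\mu=-\nabla P_sU$. The derivative of this function in $u$ is $s\nabla P_s(f-\mu)$. The set $F=\{U=0\}\cap\{P_*f\le\Lambda\}$ has complement of measure $\lesssim M/\Lambda$. By Lemma~\ref{elem}(i), it is enough to prove
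\begin{equation}\label{two}
 \int_F\int_0^\infty|\nabla P_sU|^2\,\frac{ds}s\,dx+\int_F\int_0^\infty s|\nabla P_s(f-\mu)|^2\,ds\,dx\lesssim\Lambda M .
\end{equation}
Let $\Psi(t)=\Lambda^2(e^{-t/\Lambda}-1)$ for $t\ge0$. Then $0\le-\Psi(t)\le\min\{\Lambda^2,\Lambda t\}$, $\Psi''>0$, and $\Psi''\ge e^{-1}$ on $[0,\Lambda]$. For $s>0$, the functions $P_sf$, $P_sU$ and their derivatives are bounded and integrable in $x$. This permits the differentiations and integrations by parts below.

Put $G=P_sU/s$ and $J(s)=\int\Psi(G)\,dx$. Since $sG_{ss}+2G_s+s\Delta G=0$,
\[
 (sJ)''=s\int\Psi''(G)\,|\nabla_{x,s}G|^2\,dx .
\]
Almost everywhere on $\{U=0\}$ we have
\[
 G=\frac1s\int_0^sP_v(\mu-f)\,dv\le\frac1s\int_0^sP_v\mu\,dv\le\Lambda .
\]
It follows that $0\le-J\le\Lambda^2|\{U>0\}|+\Lambda M\le2\Lambda M$. The convex function $sJ$ thus lies between $-2\Lambda Ms$ and $0$, so its derivative takes values in $[-2\Lambda M,0]$. Hence $\int_0^\infty(sJ)''\,ds\le2\Lambda M$. This bounds the first term of \eqref{two}.

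Next let $I(s)=\int\Psi(P_sf)\,dx$. Then $I''=\int\Psi''(P_sf)|\nabla_{x,s}P_sf|^2\,dx$ and $-\Lambda M\le I\le0$. For this bounded convex function, $\int_0^\infty sI''\,ds=I(0+)-I(\infty)\le\Lambda M$. This bounds the contribution of $f$ to the second term. The contribution of $\mu$ is at most $\frac14\|\mu\|_2^2\le\Lambda M$ by Plancherel's theorem.
\end{proof}

The following $L^2$ estimates are known; see \cite{MSZ}. We recall their proof by Rota's dilation \cite{Rota} in order to track the constants. We use L\'epingle's inequality in the form given in \cite[Theorem~1.1]{ZK}: a real martingale $(G_k)$ satisfies $\|V_\varrho(G)\|_2\lesssim C_\varrho\sup_k\|G_k\|_2$, where $C_\varrho=\sqrt{\varrho/(\varrho-2)}$.

\begin{lemma}\label{L2}
For real $g\in L^2(\R^d)$, $2<\varrho<\infty$ and $\eta>0$,
\[
 \|V_\varrho(s\mapsto P_sg)\|_2\lesssim C_\varrho\|g\|_2,\qquad\int\eta^2N_\eta(s\mapsto P_sg)\,dx\le8\|g\|_2^2 .
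\]
\end{lemma}

\begin{proof}
By monotone convergence it suffices to consider finitely many heights $0=s_0<s_1<\dots<s_n$. Let $X_{k-1}=X_k+\xi_k$, where the $\xi_k$ are independent and $\xi_k$ has the Poisson density of height $(s_k-s_{k-1})/2$. For fixed $X_n$, the variables $G_k=P_{s_k/2}g(X_k)$, $k=n,\dots,0$, form a martingale. Integrate $X_n$ against Lebesgue measure. By translation invariance this is the same as integrating $X_0$ against Lebesgue measure, independently of the $\xi_k$. In these variables
\[
 \E[G_k\mid X_0=x]=P_{s_k}g(x),\qquad\int\E|G_0|^2=\|g\|_2^2 .
\]
The first estimate follows from Jensen's and L\'epingle's inequalities.

For the second, put $G_n'=G_n$. Let $G_k'=G_k$ if $|G_k-G'_{k+1}|>\eta/4$, and $G_k'=G'_{k+1}$ otherwise. The nonzero increments of $G'$ exceed $\eta/4$ in modulus and are increments of $G$ between successive stopping times. Hence $\frac\eta4\int\E V_1(G')\le\|g\|_2^2$. Since $|G_k-G_k'|\le\eta/4$, we also have $\frac\eta2N_\eta(k\mapsto P_{s_k}g(x))\le\E[V_1(G')\mid X_0=x]$. Integration in $x$ completes the proof.
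\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{comp}]
We first show that, for $0\le f\in C_c^\infty$,
\begin{equation}\label{AAP}
 \|W(A-A^P)\|_{1,\infty}\lesssim M .
\end{equation}
For $d\ge d_0$ this follows from \eqref{Eset} and Propositions~\ref{mid} and~\ref{fine}, since $\Lambda$ is arbitrary.

Let $d<d_0$. The functions $m_1,m_2$ in \eqref{mult} are smooth, equal one at the origin, and belong to $H^1(\R)\cap C_0(\R)$. Their derivatives are bounded. The only zero of $1-m_1$ is at the origin, and it is simple. Thus $(m_1-m_2)/(1-m_1)$ belongs to $H^1(\R)$, and so it equals $\widehat\zeta$ for some $\zeta\in L^1(\R)$ depending only on $d$. By \eqref{mult},
\[
 A-A^P=(A-A^\eps)+\zeta*(A-A^\eps).
\]
Hence $W(A-A^P)\le(1+\|\zeta\|_1)W(A-A^\eps)$. Proposition~\ref{fine} now gives \eqref{AAP} in these finitely many dimensions.

By \eqref{AAP} and Proposition~\ref{obst}, for each $\Lambda>0$ we can write
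\begin{equation}\label{final}
 A=P_s\mathbf R\mu+T,\qquad|\{W(T)>2\Lambda\}|\lesssim M/\Lambda,\qquad\sum_i\|R_i\mu\|_2^2=\|\mu\|_2^2\le\Lambda M .
\end{equation}
Since $V_\varrho\le V_2$, Lemma~\ref{L2} and Chebyshev's inequality give, for $\lambda\ge\Lambda$,
\[
 |\{\mathcal V_\varrho f>3\lambda\}|\lesssim\frac M\Lambda+\frac{C_\varrho^2\Lambda M}{\lambda^2}.
\]
The choice $\Lambda=\lambda/C_\varrho$ proves the variation inequality for $f$. For the jumps we use
\begin{equation}\label{jumps}
 N_\eta(\phi_1+\phi_2)\le N_{\eta/2}(\phi_1)+N_{\eta/2}(\phi_2),\qquad\eta^2N_\eta(\phi)\le V_2(\phi)^2 .
\end{equation}
These inequalities imply
\[
 \mathcal J_{\boldsymbol\eta}f\le2W(T)+\Big(\sum_i\eta_i^2N_{\eta_i/2}(s\mapsto P_sR_i\mu)\Big)^{1/2}.
\]
By Lemma~\ref{L2} and \eqref{final}, the last term has $L^2$ norm $\lesssim\sqrt{\Lambda M}$. Hence $|\{\mathcal J_{\boldsymbol\eta}f>5\Lambda\}|\lesssim M/\Lambda$.

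Now let $\nu$ be a finite positive measure. By truncation and mollification, choose $0\le f_n\in C_c^\infty$ with $\|f_n\|_1\le\|\nu\|$ and $f_n\,dx\to\nu$ against bounded continuous functions. For almost every $x$, no sphere of rational radius centered at $x$ has positive $\nu$-measure. At such a point $R_{i,t}f_n(x)\to R_{i,t}\nu(x)$ for all rational $t$, and $C_s*f_n(x)\to C_s*\nu(x)$ for all $s$. The functionals $V_\varrho$, $V_2$ and $N_\eta$ are determined by rational radii and are lower semicontinuous. Fatou's lemma therefore transfers all three weak-type bounds to $\nu$. Finally, a complex measure is a combination of four positive measures, each of mass at most $\|\nu\|$. We conclude by subadditivity, using \eqref{jumps} for the jumps.
\end{proof}

\begin{corollary}\label{cpoi}
Theorem~\ref{main} remains true when $R_{i,t}\nu$ is replaced by $C_{t,i}*\nu$.
\end{corollary}

\begin{proof}
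Combine Theorems~\ref{main} and~\ref{comp}, using $V_\varrho\le V_2$ and \eqref{jumps}.
\end{proof}

\begin{corollary}\label{crad}
Let $1\le r<2$, and let $\mathfrak M_r$ be the set of all $m\in C_c((0,\infty))$ with $V_r(m)\le1$. There is a constant $C(r)$, independent of $d$, such that every finite complex Borel measure $\nu$ satisfies
\[
 \Big\|\Big(\sum_{i=1}^d\sup_{m\in\mathfrak M_r}\Big|\int K_i(x-y)\,m(|x-y|)\,d\nu(y)\Big|^2\Big)^{1/2}\Big\|_{1,\infty}\le C(r)\|\nu\| .
\]
\end{corollary}

\begin{proof}
Choose $\varrho>2$ with $1/r+1/\varrho>1$. The integral equals the Stieltjes integral $-\int m(t)\,d_tR_{i,t}\nu(x)$. By Young's inequality for such integrals \cite{You}, its modulus is at most $C_{r,\varrho}V_r(m)V_\varrho(t\mapsto R_{i,t}\nu(x))$. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
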